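\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\ACz}{\mathsf{AC}^0}
\newcommand{\qAC}{\mathsf{quasiAC}^0}
\newcommand{\GI}{\textsc{GI}}
\newcommand{\Parity}{\textsc{Parity}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}

\title{Constant-Depth Circuits for Strongly Regular Graph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strongly regular graphs are the classical hard instances of \textsc{Graph Isomorphism} (\GI). Whether their isomorphism problem is \GI-complete has been open even for constant-depth reductions. Such reductions had been excluded only for special families: Latin square graphs, block graphs of Steiner triple systems, and conference graphs (Levet, \emph{Australas.\ J.\ Combin.}, 2023). We exclude them for all strongly regular graphs. More precisely:
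\begin{itemize}
\item Isomorphism of primitive strongly regular graphs is in $\qAC$, that is, it has circuits of constant depth and quasipolynomial size. So does isomorphism of Steiner $2$-designs of arbitrary block size, including projective planes.
\item Unconditionally, \GI{} does not reduce to either problem under $\qAC$ Turing reductions, even with $\mathsf{Mod}_p$ gates. For many-one reductions, no promise on the input is needed.
\item Isomorphism of strongly regular graphs is decidable in polylogarithmic space.
\end{itemize}
Very recent work of Dbouk, Germany, Mouawad, and Najem, and of Novotn\'y, identifies these graphs from $O(\log n)$ individualized vertices by iterated exact counting. We show that with $\polylog n$ individualized vertices, short existential formulas and approximate counting are enough.
\end{abstract}

\section{Introduction}

Strongly regular graphs have served as a benchmark for \textsc{Graph Isomorphism} (\GI) for half a century. Their parameters fix the number of common neighbors of every pair of vertices, so the usual combinatorial invariants cannot tell two of them apart. Many other classes of graphs with a reputation for difficulty have turned out to be \GI-complete. For strongly regular graphs no reduction from \GI{} is known, and the evidence against one has been partial.

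Babai \cite{Babai14} excluded \emph{functorial} reductions, which must carry isomorphisms to isomorphisms. To exclude all polynomial-time reductions would prove $\GI\notin\mathsf P$. There is, however, a standard setting in which unconditional answers are possible. \GI{} is hard for \Parity{} under $\ACz$ reductions \cite{Toran}, so it cannot be $\ACz$-reduced to a problem with small constant-depth circuits. Chattopadhyay, Tor\'an, and Wagner \cite{CTW} separated \GI{} from group isomorphism by an argument of this kind. Levet \cite{Levet} extended the separation to three families of strongly regular graphs. This leaves the general question:

\begin{quotation}
\noindent Is isomorphism of strongly regular graphs \GI-complete under $\ACz$ reductions?
\end{quotation}

We show that it is not. A strongly regular graph is \emph{primitive} if it and its complement are connected. The imprimitive ones are just the unions of equal cliques and their complements.

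\begin{theorem}\label{thm:main}
Isomorphism of primitive strongly regular graphs is in $\qAC$.
\end{theorem}

\begin{remark}
This is a promise problem: both inputs are assumed to be primitive and strongly regular, possibly with different parameters. Our circuits are nonuniform, and we make no attempt to optimize their depth or the exponent of $\log n$ in their size. Table~\ref{table:history} compares the theorem with earlier results.
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{|r|l|l|l|}
\hline
\textbf{Year}&\textbf{Graphs}&\textbf{Result}&\textbf{Citation}\\ \hline
2014&all&no functorial reduction from \GI&\cite{Babai14}\\ \hline
2023&conference&depth $O(1)$, $O(\log^2n)$ guessed bits&\cite{Levet}\\ \hline
2023&Latin square, Steiner triple&depth $O(\log\log n)$, $O(\log^2n)$ guessed bits&\cite{Levet}\\ \hline
2024&Latin square, Steiner triple&$\qAC$&\cite{CGLW}\\ \hline
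2026&all&Weisfeiler--Leman dimension $O(\log n)$&\cite{DGMN,Novotny}\\ \hline
2026&all primitive&$\qAC$&This work\\ \hline
\end{tabular}
\caption{\label{table:history}Evidence that isomorphism of strongly regular graphs is easier than \GI.}
\end{table}

\paragraph{Steiner designs.} Block graphs of Steiner $2$-designs are one of the main families of strongly regular graphs. The results of \cite{Levet,CGLW} cover block size three, where the design is a quasigroup. We allow any block size, including sizes that grow with the design.

\begin{theorem}\label{thm:steiner}
Isomorphism of nontrivial Steiner $2$-designs, given by their incidence matrices, is in $\qAC$.
\end{theorem}

\paragraph{Consequences.} The two theorems answer the question above for reductions considerably stronger than $\ACz$.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item[(a)] Let $p$ be prime. \GI{} is not Turing reducible to the problem in Theorem~\ref{thm:main} or Theorem~\ref{thm:steiner} by circuits with $\mathsf{Mod}_p$ gates, quasipolynomial size, and depth $o(\log n/\log\log n)$.
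\item[(b)] \GI{} is not $\qAC$ many-one reducible to the language $\{(G,H): G\text{ is strongly regular and }G\cong H\}$.
\item[(c)] The language in (b) is decidable in polylogarithmic space.
\end{enumerate}
\end{corollary}

\subsection{Methods}

We guess the images of $\polylog n$ vertices, called \emph{pins}, and reconstruct the isomorphism from sets that the pins define. The neighborhood of a random pin separates two given vertices with probability about $k/n$, where $k$ is the degree. This can be as small as $n^{-1/2}$. We need definable sets whose density is at least $1/\polylog n$ but still well below $1$.

We obtain them by alternating two operations. Passing to the neighborhood of a set multiplies its density by about $k$. Intersecting with a suitable random set, which we call a \emph{filter}, multiplies it by some $\delta<1$. Together they rotate the logarithm of the density around a circle of length $\log(1/\delta)$. Replacing each filter by a union of several copies changes the angle, and a constant factor of freedom in each of $\log n$ steps lets us steer to any point of the circle (Lemma~\ref{lem:schedule}). This is the doubling principle behind the cubes of Babai and Szemer\'edi \cite{BS84} and the cube generating sequences of \cite{CTW}, applied to densities of sets. Membership in the final set is witnessed by one short walk. As in \cite{CGLW}, a witness of polylogarithmic length gives a quasipolynomial-size DNF.

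The main difficulty is that filters are uniform only up to polylogarithmic factors, and such a loss cannot be paid $\log n$ times. Lemma~\ref{lem:chain} shows that the expansion of the graph keeps the losses from accumulating.

\subsection{Prior work}

\paragraph{Isomorphism testing.} Babai \cite{Babai80}, Spielman \cite{Spielman}, and Babai, Chen, Sun, Teng, and Wilmes \cite{BCSTW} gave moderately exponential algorithms for strongly regular graphs, before Babai's quasipolynomial algorithm for all graphs \cite{Babai16}. For Steiner $2$-designs, time $n^{O(\log n)}$ is due to Babai and Wilmes \cite{BW13} and Chen, Sun, and Teng \cite{CST}, following special cases by Miller \cite{Miller}. A recent preprint proposes time $n^{O(\log\log n)}$ for strongly regular graphs \cite{DGMN2}.

\paragraph{Logarithmically many pins.} The closest work is that of Dbouk, Germany, Mouawad, and Najem \cite{DGMN} and Novotn\'y \cite{Novotny}. They prove that, apart from triangular and square lattice graphs and their complements, $O(\log n)$ pins determine every vertex of a primitive strongly regular graph. The first paper uses counting logic and the second uses color refinement. They need fewer pins than we do. But both procedures count exactly, and exact counting already computes \Parity, so their theorems do not rule out a reduction from \GI.

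Our proof shares several ingredients with theirs. Walks restricted to sets defined by pins, and level sets of neighbor counts with controlled second moments, appear in \cite{DGMN}. The pair estimate in our definition of a filter is close to that of \cite[Section~5]{Novotny}. Section~\ref{sec:construct} has a close counterpart in \cite[Sections~6--7]{Novotny}, which also weights common neighborhoods by their pairs, separates the case in which most edges lie in large cliques, and enlarges small sets by further neighborhood steps. We claim no priority for these devices, and we prove the versions that we need. Our contribution is the amplification in Sections~\ref{sec:designs} and~\ref{sec:amplify}, and the circuits that result from it.

\section{Preliminaries}

Throughout, $n$ is sufficiently large, since small inputs can be handled by brute force. Logarithms are to base $2$. We write $X\lesssim Y$ if $X\le Y\polylog n$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. All hidden constants and exponents are absolute.

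\subsection{Combinatorics}

\paragraph{Strongly regular graphs.} A graph $G$ on a set $V$ of $n$ vertices is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if it is $k$-regular, adjacent vertices have $\lambda$ common neighbors, and distinct nonadjacent vertices have $\mu$. We write $A$ for the adjacency matrix, $-\tau$ for its least eigenvalue, $N(x)$ for the neighborhood of $x$, and $N(S)=\bigcup_{x\in S}N(x)$.

We use the following standard facts about primitive graphs \cite{BvM}. We have $k\ge\sqrt{n-1}$ and $k(k-\lambda-1)=\mu(n-k-1)$. The eigenvalues other than $k$ are the roots of $x^2-(\lambda-\mu)x-(k-\mu)$, so their absolute values are at most $|\lambda-\mu|+\sqrt k$. If $\lambda\ge2\mu$, then $\tau$ is an integer and $\tau\le k/(\lambda-\mu)\le2k/\lambda$.

\paragraph{Designs.} In a \emph{Steiner $2$-design} on $v$ points, all blocks have the same size $q$ and any two points lie in exactly one block. The design is \emph{nontrivial} if $2<q<v$, and then $v\ge q^2-q+1$. In a \emph{transversal design} the points form $q$ groups of equal size, every block has one point in each group, and two points in different groups lie in exactly one block. The \emph{block graph} joins two blocks if they meet.

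\begin{theorem}[{\cite[Theorem 3.1]{Neumaier}, \cite[Theorem 1.3]{KLMP}}]\label{thm:class}
Let $G$ be a primitive strongly regular graph with $\lambda\ge2\mu$. Then $\mu\le2\tau^4$. If $\lambda>3\tau\mu$, then $G$ is the block graph of a Steiner $2$-design or a transversal design with block size $\tau$, and $\mu=\tau^2$ or $\mu=\tau(\tau-1)$, respectively.
\end{theorem}

For $\tau=2$ these block graphs are the triangular and square lattice graphs, which are determined by $n$ and $\mu$.

\paragraph{Tame graphs.} Call a primitive strongly regular graph \emph{tame} if $k\le(n-1)/2$ and $\lambda\le100\tau\mu$. We set
\[
\rho=k/n,\qquad \nu=\max(\lambda,\mu),\qquad \gamma=\nu/\mu,\qquad m=k/\nu .
\]

\begin{lemma}\label{lem:param}
In a tame graph the following hold.
\begin{enumerate}
\item[(a)] $\nu<2k/3$, $\mu\le2k\rho$, and $\mu=\Theta(k\rho)$. Hence $\gamma m=\Theta(1/\rho)$.
\item[(b)] $\gamma=O(m)$, and hence $m=\Omega(\rho^{-1/2})$.
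\item[(c)] $A^3(y,y')=O(k\mu)$ for $y\ne y'$, and $A^3(y,y)=k\lambda$.
\item[(d)] If $\gamma\ge2$, then $n=O(m^8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The parameter identity and $k\le(n-1)/2$ give $\lambda+\mu<k$. The distance $|N(y)\triangle N(y')|$ equals $2(k-\lambda)$ or $2(k-\mu)$. Both $G$ and its complement contain an induced path on three vertices, so by the triangle inequality each of $k-\lambda$ and $k-\mu$ is at most twice the other. Their sum exceeds $k$, so both exceed $k/3$. The bounds on $\mu$ now follow from the identity.

(b) If $\lambda\ge2\mu$, then $\lambda\le100\tau\mu\le200k\mu/\lambda$. Thus $\nu^2=O(k\mu)$ in every case.

(c) For $y\ne y'$ we have $A^3(y,y')=\sum_{u\in N(y)}A^2(u,y')\le k+\lambda\nu+k\mu$.

(d) Here $\tau\le2m$, so Theorem~\ref{thm:class} gives $n=\Theta(\gamma^2m^2\mu)=O(m^8)$.
\end{proof}

\subsection{Computational Complexity}

The class $\qAC$ consists of the problems with constant-depth circuits of size $2^{\polylog n}$ over unbounded fan-in $\mathsf{AND}$, $\mathsf{OR}$, and $\mathsf{NOT}$ gates. Such circuits can quantify over strings of length $\polylog n$.

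\begin{fact}[Approximate counting \cite{Stockmeyer,ABO}]\label{fact:count}
If $\ell'/\ell\ge1+1/\polylog n$, then some $\qAC$ circuit accepts all $n$-bit strings with at least $\ell'$ ones and rejects all those with fewer than $\ell$ ones.
\end{fact}

\paragraph{Tests.} A \emph{test} $\Phi$ is a formula that describes a set of vertices. Its leaves are singletons $\{x\}$, where $x$ is called a \emph{pin}. Its gates are $\cup$, $\cap$, $N$, and $N_*$, and no $N_*$ gate lies below another. For a threshold $\ell>0$, let $\Phi[\ell]$ be the set obtained by interpreting
\[
N_*(S)=\{y:|N(y)\cap S|\ge\ell\}.
\]
This set shrinks as $\ell$ grows. All our tests have size $\polylog n$.

\begin{lemma}\label{lem:eval}
Fix a test $\Phi$ and thresholds with $\ell'/\ell\ge1+1/\polylog n$. Given a graph, a $\qAC$ circuit can compute a set $S$ with $\Phi[\ell']\subseteq S\subseteq\Phi[\ell]$.
\end{lemma}

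\begin{proof}
Consider first a formula without $N_*$ gates, whose leaves may be precomputed sets. A vertex belongs to its value exactly when one can assign a witness vertex to each $N$ gate so that a Boolean condition on $\polylog n$ input bits holds. This is a DNF of quasipolynomial size. Use it to evaluate the inputs of the $N_*$ gates. Approximate those gates by Fact~\ref{fact:count}, and evaluate the rest with another DNF. The inclusions follow by monotonicity.
\end{proof}

\section{Steiner Designs}\label{sec:designs}

This section proves Theorem~\ref{thm:steiner}, in a form that also covers transversal designs. Call an incidence structure on $v$ points \emph{ample} if
\begin{itemize}
\item two points lie in at most one block;
\item all blocks have the same size $q\ge3$, and $q^2\le2v$; and
\item every point is collinear with the same number $\kappa v\ge v/2$ of other points.
\end{itemize}
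Nontrivial Steiner $2$-designs are ample.

\begin{proposition}\label{prop:ample}
There is a list of quasipolynomially many $\qAC$ circuits with the following property. For every isomorphism $\pi$ between two ample structures, some circuit in the list outputs $\pi$ when given the two incidence matrices.
\end{proposition}

Theorem~\ref{thm:steiner} follows: accept if some circuit in the list outputs an isomorphism. The proof rests on an elementary lemma, which we use again in Section~\ref{sec:amplify}.

\begin{lemma}[Steering]\label{lem:schedule}
Let $T\ge2$, $1/n\le\delta\le T^{-4}$, and $X>0$. There are $r\le\lceil\log n\rceil$ and numbers $\sigma_0=1,\sigma_1,\dots,\sigma_r$ such that:
\begin{enumerate}
\item[(a)] $\sigma_t\in[T\delta,1/T]$ for $0<t<r$, and $\sigma_r\in[T^{-3},T^{-1}]$;
\item[(b)] $\sigma_t/\sigma_{t-1}=a_tX\delta^{j_t}$ for some integer $j_t$ and real $a_t\in[T,2T^3]$.
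\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\lceil\log n\rceil$. As $a$ runs through $[T^3,2T^3]$, the number $(aX)^R$ varies by a factor $2^R\ge1/\delta$. So we can fix $a$ such that $(aX)^R$ is an integer power of $\delta$. Let $\sigma_t$ be the number in $(\delta,1]$ of the form $(aX)^t\delta^i$ with $i\in\mathbb Z$. Then $\sigma_R=1$, so there is a first $r\in[1,R]$ with $\sigma_r\notin[T\delta,1/T]$. One of $\sigma_r$ and $\sigma_r/\delta$ lies in $(1/T,T)$. Replace $\sigma_r$ by that number divided by $T^2$. Take $a_r=a/T^2$, and $a_t=a$ for $t<r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ample}]
Let $C(p,x)$ be the block through the points $p$ and $x$, with $p$ and $x$ removed. It is empty if $p=x$ or there is no such block. For uniform $x$, a point $z$ collinear with $p$ lies in $C(p,x)$ with probability $(q-2)/v$. So $\E|C(p,x)|=D$, where $D=\kappa(q-2)\ge q/6$.

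We transform a random weight function $w$ on the points, starting from $w\equiv1$, by two operations.
\begin{itemize}
\item \emph{Expand.} Draw $b$ uniform points $x_i$, and set $w'(p)=\sum_i\sum_{z\in C(p,x_i)}w(z)$.
\item \emph{Restrict.} Draw $b$ uniform blocks, and multiply $w(p)$ by the number $\chi(p)$ of them that contain $p$.
\end{itemize}
If $\E w(p)=\sigma$ for all $p$, then $\E w'(p)=\sigma'$ for all $p$, where $\sigma'=bD\sigma$ or $\sigma'=bq\sigma/v$, respectively.

Apply Lemma~\ref{lem:schedule} with $n=v$, $T=\lceil\log v\rceil^2$, $\delta=1/v$, and $X=q$. Each ratio $\sigma_t/\sigma_{t-1}$ lies in $[1/v,v]$, which forces $j_t\in\{0,1\}$. At step $t$, expand with $b=\lceil a_tq/D\rceil$ if $j_t=0$, and restrict with $b=\lceil a_t\rceil$ if $j_t=1$. Rounding increases the means by a factor of at most $(1+1/T)^r\le2$. So at every step $b\ge T$, $\sigma v\ge T$, and $\sigma'\le2/T$.

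Suppose that before a step we have
\[
\E[w(p)w(p')]\le B\sigma^2\quad(p\ne p'),\qquad \E[w(p)^2]\le B\sigma .
\]
Initially this holds with $B=1$. We claim that it holds after the step with $B(1+O(1/T))$ in place of $B$.

For a restriction, put $\phi=q/v$. There are at least $1/(2\phi^2)$ blocks, so $\E[\chi(p)\chi(p')]\le(b\phi)^2(1+2/b)$. Also $\E[\chi(p)^2]\le b\phi(1+b\phi)$, and $b\phi\le1/T$ because $\phi\le\sqrt{2/v}$.

For an expansion, write $\E[w'(p)w'(p')]$ as a sum over $i,i'$, $z\in C(p,x_i)$, and $z'\in C(p',x_{i'})$.
\begin{itemize}
\item The terms with $z\ne z'$ contribute at most $B\sigma^2(b^2D^2+bq^2)\le B\sigma'^2(1+36/b)$.
\item The terms with $z=z'$ and $i\ne i'$ contribute at most $B\sigma b^2q^2/v\le36B\sigma'^2/(\sigma v)$.
\item If $p\ne p'$, the terms with $z=z'$ and $i=i'$ require $x_i$ to lie in the block through $p$ and $p'$. They contribute at most $B\sigma bq^2/v$, which obeys the previous bound. If $p=p'$, they contribute at most $B\sigma'$.
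\end{itemize}
This proves the claim, so $B\le2$ at the end.

Let $S$ be the support of the final $w$, and let $\sigma\in[T^{-3},2/T]$ be its mean weight. By Cauchy--Schwarz, $\Pr[p\in S]\ge\sigma/2$. For $p'\ne p$ we have $\Pr[p,p'\in S]\le2\sigma^2\le\sigma/4$. Hence some choice of $O(T^3\log v)$ copies of $S$ gives distinct points distinct membership patterns.

Each copy is specified by $\polylog v$ points and blocks. Membership in it is witnessed by a sequence of $r+1$ points, so it is computable in $\qAC$. Our list has one circuit for each such specification together with proposed images of its points and blocks. The circuit matches points that have equal patterns in the two structures, and then matches blocks by their points.
\end{proof}

\section{Tame Graphs}\label{sec:amplify}

We now turn to the graphs that need not come from a design. Given thresholds $\ell_0<\ell_1$ with $\ell_1/\ell_0\ge1+1/\polylog n$, write $\Phi^+=\Phi[\ell_0]$ and $\Phi^-=\Phi[\ell_1]$. A family of tests \emph{isolates} a vertex $y$ if for each $y'\ne y$ some test in it has $y\in\Phi^-$ and $y'\notin\Phi^+$. Let $V_0$ be the set of isolated vertices, and put
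\[
V_{i+1}=V_i\cup\{y:|N(y)\cap V_i|>\nu\}.
\]

\begin{theorem}\label{thm:isolate}
Every tame graph has thresholds and a family of $\polylog n$ tests for which $V_2=V$.
\end{theorem}

We prove this from Proposition~\ref{prop:filter} below, whose proof occupies Section~\ref{sec:construct}.

\subsection{Filters}

\begin{definition}
A random test $\Phi$, with fixed thresholds, is a \emph{$(\delta,\Gamma)$-filter of slack $K$} if $\E|\Phi^-|\ge\delta n/K$ and, for all $u\ne v$,
\[
\Pr[u\in\Phi^+]\le K\delta,\qquad
\Pr[u,v\in\Phi^+]\le\begin{cases}K\Gamma\delta^2&\text{if $u,v$ are adjacent,}\\ K\delta^2&\text{otherwise.}\end{cases}
\]
We always have $\Gamma\ge1$ and $K\le\polylog n$. If $\Gamma=1+1/(m\delta)$, we call $\Phi$ a \emph{standard $\delta$-filter}. It is \emph{sharp} if $\E|\Phi^+|=\delta n$ and $\E|\Phi^-|\ge(1-K^{-10})\delta n$.
\end{definition}

For a uniform pin $x$, the set $N(x)$ is a $(\rho,\gamma)$-filter and also a standard $\rho$-filter, by Lemma~\ref{lem:param}(a). Intersecting $O(1)$ independent copies of one filter with $O(1)$ independent sets $N(x)$ gives a filter. Its parameters are the products of the $\delta$'s and of the $\Gamma$'s; the lower bound follows from Jensen's inequality.

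Moving the thresholds closer together preserves all the inequalities. This lets us \emph{sharpen} any list of at most $K$ filters of slack $K$ with common thresholds. Indeed, each has $\E|\Phi^+|/\E|\Phi^-|\le K^2$. Cut $[\ell_0,\ell_1]$ into $K^{33}$ intervals of equal ratio. On one of them the product of these quotients is at most $1+K^{-30}$. Use its endpoints as thresholds, and redefine each $\delta$ as $\E|\Phi^+|/n$. This changes $\delta$ by a factor of at most $K$ and yields sharp filters of slack $K^3$.

\begin{proposition}\label{prop:filter}
Let $G$ be tame with $\gamma>\log n$, and put $\beta=m^{1/25}$. Then $G$ has a standard $\delta$-filter with $1/(m\beta)\lesssim\delta\lesssim\beta^{-1/3}$.
\end{proposition}

\subsection{Amplification}

The point of the next lemma is that the slack of the output does not grow with the number of steps.

\begin{lemma}[Chains]\label{lem:chain}
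Let $G$ be tame, $\log n\le K\le\polylog n$, $\eps=K^{-10}$, $m\ge1/\eps$, and $r\le K$. Let $\Psi_1,\dots,\Psi_r$ be independent, with common thresholds. Suppose $\Psi_t$ is the union of $b_t$ independent copies of a sharp $(\psi_t,\Gamma_t)$-filter of slack $K$, where $1/\eps\le b_t\le\polylog n$. Put $\Theta_0=V$, $\sigma_0=1$, and
\[
\Theta_t=N(\Theta_{t-1}\cap\Psi_t),\qquad
\sigma_t=kb_t\psi_t\sigma_{t-1},\qquad
\alpha_t=\rho\Bigl(1+\frac{\Gamma_t}{b_t}\Bigr)\Bigl(1+\frac1{m\sigma_{t-1}}\Bigr).
\]
Assume that for $1\le t\le r$ each of
\begin{equation}\label{eq:chain}
\sigma_t,\qquad \rho/\sigma_t,\qquad b_t\psi_t,\qquad \alpha_t,\qquad \gamma\alpha_t\sigma_t
\end{equation}
is at most $\eps$. Then $\Theta_r$ is a standard $\sigma_r$-filter of slack $K^5$.
\end{lemma}

\begin{proof}
Let $P=A/k$. Let $\psi_td_t(u)$ be the probability that $u$ lies in the upper set of one copy in $\Psi_t$, and let $d_t^-(u)=\Pr[u\in\Psi_t^-]/(b_t\psi_t)$. Then $d_t^-\le d_t\le K$, and $d_t$ has mean $1$. The mean of $d_t^-$ is at least $(1-\eps)(1-K\eps)\ge1-2K\eps$. Write $D_t$ and $D_t^-$ for the corresponding diagonal matrices.

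\emph{Step 1: products.} We claim that every product $M$ of at most $r$ factors of the form $PD_t$ or $PD_t^-$ satisfies
\begin{equation}\label{eq:drift}
\tfrac12\le\operatorname{mean}(M\one)\le2,\qquad M\one\le5K^2\one .
\end{equation}
Apply the factors to $\one$ one at a time. Write the current vector as $f=a\one+g$ with $g\perp\one$, and let $\|\cdot\|$ be the root mean square. On $\one^\perp$ the norm of $P$ is at most $1/m+k^{-1/2}\le2\eps$. So one factor changes $a$ by at most $2K\eps a+K\|g\|$, and the new $g$ has norm at most $2\eps K(a+\|g\|)$. By induction $\|g\|\le6K\eps$, and the total change in $a$ is at most $10K^3\eps=o(1)$.

Two consecutive factors send $f$ to a vector bounded by $K^2P^2f$. By strong regularity, every entry of $P^2f$ is at most
\[
\frac{k+k\lambda}{k^2}\max f+\frac{\mu n}{k^2}\,a\le2\eps\max f+4 .
\]
The second part of \eqref{eq:drift} follows by induction.

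\emph{Step 2: upper bounds.} The union bound gives $\Pr[y\in\Theta_t^+]\le\sigma_t(PD_t\cdots PD_1\one)(y)\le5K^2\sigma_t$. For pairs, define
\[
B_0=\one\one^{\mathsf T},\qquad B_t=(PD_t)B_{t-1}(PD_t)^{\mathsf T}+\eta\one\one^{\mathsf T},
\]
where $\eta=CK^6\eps$ for a large constant $C$. By \eqref{eq:drift}, all entries of $B_t$ are at most $25K^4(1+r\eta)\le50K^4$. We show by induction that
\begin{equation}\label{eq:pair}
\Pr[y,y'\in\Theta_t^+]\le\sigma_t^2B_t(y,y')+5K^3\sigma_tA^2(y,y')/k\qquad(y\ne y').
\end{equation}

Let $F=\Theta_{t-1}\cap\Psi_t$ and $\phi=\sigma_t/k$, so that $\Pr[u\in F^+]\le5K^3\phi$. For $u\ne v$, the quotient $\Pr[u,v\in\Psi_t^+]/(b_t\psi_t)^2$ is at most $d_t(u)d_t(v)+K\eps$ if $u,v$ are nonadjacent, and at most $K^2+K\Gamma_t/b_t$ otherwise. Multiply this by \eqref{eq:pair} for $t-1$. Using $\mu/k\le2\rho\le2\eps\sigma_{t-1}$ and $\lambda/k\le1/m$, we get
\[
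\frac{\Pr[u,v\in F^+]}{\phi^2}\le
\begin{cases}
B_{t-1}(u,v)d_t(u)d_t(v)+O(K^5\eps)&\text{if $u,v$ are nonadjacent,}\\
50K^6\alpha_t/\rho&\text{if they are adjacent.}
\end{cases}
\]
Now sum over $u\in N(y)$ and $v\in N(y')$. There are $A^3(y,y')=O(k^2\rho)$ adjacent pairs, so they contribute $O(K^6\eps\sigma_t^2)$. Thus the terms with $u\ne v$ total at most $\sigma_t^2B_t(y,y')$. The terms with $u=v$ give the last term of \eqref{eq:pair}. This completes the induction.

For $y=y'$ there are $k\lambda\le2\gamma k^2\rho$ adjacent pairs, and the same sum gives
\begin{equation}\label{eq:collide}
\sum_{\substack{u,v\in N(y)\\u\ne v}}\Pr[u,v\in F^+]\le\sigma_t^2\bigl(50K^4+O(K^6\gamma\alpha_t)\bigr)=O(K^6\eps\sigma_t).
\end{equation}

\emph{Step 3: the lower bound.} Let $p_t(y)=\Pr[y\in\Theta_t^-]/\sigma_t$. Inclusion--exclusion and \eqref{eq:collide} give $p_t\ge PD_t^-p_{t-1}-O(K^6\eps)\one$. By \eqref{eq:drift}, the mean of $p_r$ is at least $1/2-O(K^9\eps)\ge1/4$. Together with Step~2 and $\rho\le\sigma_r$, this proves the lemma.
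\end{proof}

\begin{lemma}\label{lem:ladder}
Let $G$ be tame, $2\log n\le K\le\polylog n$, $T=K^{33}$, $\rho\le\delta\le T^{-4}$, and $m\ge T^3$. Suppose that for each integer $1\le j\le1+\log_{1/\delta}n$ there is a $(\delta^j,\Gamma)$-filter of slack $K$, with common thresholds, where
\[
\Gamma\bigl(1+1/(m\delta)\bigr)\le\sqrt m .
\]
Then the conclusion of Theorem~\ref{thm:isolate} holds for $G$.
\end{lemma}

\begin{proof}
Sharpen the filters, and apply Lemma~\ref{lem:schedule} with $X=k$. Every ratio $a_tk\delta^{j_t}$ lies in $[\delta,1/(T^2\delta)]$. Since $2T^3k\le n$ and $1/\delta\le2k$, this gives $1\le j_t\le1+\log_{1/\delta}n$.

At step $t$ use the filter with index $j_t$. If its sharpened density is $\psi_t$, take $b_t=\lceil a_t\delta^{j_t}/\psi_t\rceil\ge K^{32}$ copies. Rounding increases the scheduled densities by a factor of at most $2$. Therefore $\sigma_t\le2/T$, $\rho/\sigma_t\le1/T$, and $b_t\psi_t=O(T^{-2})$. Moreover
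\[
\gamma\alpha_t\le2\gamma\rho\sqrt m=O(m^{-1/2})=O(T^{-3/2}).
\]
So Lemma~\ref{lem:chain} applies with slack $K^3$. It yields a standard $\sigma$-filter $\Theta$ of slack $K^{15}$, with $T^{-3}\le\sigma\le2/T$.

By averaging, at least $n/(2K^{30})\ge n/T$ vertices $y$ satisfy $\Pr[y\in\Theta^-]\ge\sigma/(2K^{15})$. For all $y'\ne y$,
\[
\Pr[y,y'\in\Theta^+]\le K^{15}\sigma(\sigma+1/m)\le\sigma/(4K^{15}).
\]
Hence some choice of $\polylog n$ copies of $\Theta$ isolates all these vertices, and $|V_0|\ge n/T$.

Now let $y$ be any vertex. At least $\mu(|V_0|-k-1)=\Omega(k^2/T)$ walks of length two lead from $y$ to $V_0$. At most $k\nu=k^2/m$ of them have their middle vertex outside $V_1$. So $y$ has $\Omega(k/T)>\nu$ neighbors in $V_1$, and $y\in V_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolate}]
Suppose first that $\rho\ge(\log n)^{-300}$. A uniform pin is adjacent to $y$ and not to $y'$ with probability at least $(k-\nu)/n\ge\rho/3$. So $\polylog n$ tests $N(x)$ isolate every vertex, as in \cite{Babai80}. From now on $\rho<(\log n)^{-300}$, and so $m=\Omega(\log^{150}n)$.

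If $\gamma\le\log n$, let $\Phi$ be the union of $b=\lceil\log^2n\rceil$ independent sets $N(x)$. Each vertex lies in $\Phi$ with probability exactly $\delta=1-(1-\rho)^b$. Each pair lies in it with probability at most $(b\rho)^2(1+2\gamma/b)=\delta^2(1+O(1/\log n))$. Thus, for $j\le1+\log n$, the intersection of $j$ copies is a $(\delta^j,1)$-filter of slack $O(1)$. Since $1/(m\delta)=O(\gamma)$, Lemma~\ref{lem:ladder} applies with $K=2\log n$.

If $\gamma>\log n$, then $m\ge n^{1/9}$ by Lemma~\ref{lem:param}(d). Take the filter of Proposition~\ref{prop:filter}, or take $N(x)$ if the former has $\delta<\rho$. Then $\delta\le n^{-\Omega(1)}$, so only $j=O(1)$ is needed. The intersection of $j$ copies is a $(\delta^j,(1+1/(m\delta))^j)$-filter. If $\delta\ge1/m$, its second parameter is $O(1)$. Otherwise $j\le10$, and $(1+1/(m\delta))^{11}\lesssim\beta^{11}=m^{11/25}$. In both cases Lemma~\ref{lem:ladder} applies.
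\end{proof}

\section{Constructing Filters}\label{sec:construct}

It remains to prove Proposition~\ref{prop:filter}. Since $m\ge n^{1/9}$, the number $\beta=m^{1/25}$ exceeds every fixed power of $\log n$. If $\gamma\le\beta$, then $N(x)$ is the required filter. So we assume $\gamma>\beta$. Then $\nu=\lambda$, $\mu=o(\lambda)$, and $\tau\le2m$.

\subsection{Sources}

An \emph{$s$-source} is an $(s/n,1/\rho)$-filter without $N_*$ gates. It has about $s$ vertices on average, and all of its pairs are allowed to be edges.

\begin{lemma}\label{lem:level}
Let $F$ be an $s$-source with $1\lesssim s\lesssim1/\rho$. For suitable thresholds, $N_*(F)$ is a standard $\delta$-filter with $\min(s\rho,1/\gamma)\lesssim\delta\le s\rho$.
\end{lemma}

\begin{proof}
Let $g(y)=|N(y)\cap F|$ and $\sigma=s\rho$. Then $\E g(y)\lesssim\sigma$ for all $y$, and
\[
\E[g(y)g(y')]\lesssim\sigma\frac{A^2(y,y')}k+\sigma^2+\sigma^2\frac{A^3(y,y')}{\rho k^2}.
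\]
By Lemma~\ref{lem:param}, this is $\lesssim\sigma^2$ for distinct nonadjacent vertices, $\lesssim\sigma^2+\sigma/m$ for adjacent ones, and $\lesssim\sigma+\gamma\sigma^2$ for $y=y'$.

Now let $y$ be uniform as well, so that $\E g\gtrsim\sigma$. At least half of $\E g$ comes from values $g\le2\E[g^2]/\E g\lesssim1+\gamma\sigma$. Hence some power of two $\ell$ with $1\le\ell\lesssim1+\gamma\sigma$ has $\Pr[g\ge\ell]\gtrsim\sigma/\ell$. Take $\ell_1=\ell$, $\ell_0=\ell/2$, and $\delta=\sigma/\ell$. Markov's inequality gives the upper bounds.
\end{proof}

Put $s_*=1/(\rho\beta^{1/3})$, and note that $s_*/m=\Theta(\gamma\beta^{-1/3})\to\infty$. Let $L$ be the least integer with $n\rho^L\le s_*$. Then $2\le L=O(1)$. Define
\[
c=n\rho^L>\beta^{-1/3},\qquad \xi=\rho\gamma^L,\qquad h=c\max(1,\xi).
\]
We have $c\xi=\Theta(k/m^L)$.

\begin{lemma}\label{lem:source}
There is an $s$-source with $\min(h,\gamma\beta^{-2/3})\lesssim s\le s_*$.
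\end{lemma}

\begin{proof}
If $\xi\le\log n$, the common neighborhood of $L$ uniform pins is a $c$-source. So assume $\xi>\log n$. Since $\rho\gamma^2=O(1)$, we have $L\ge3$, and therefore $\mu=\Theta(n\rho^2)=\Omega(s_*)$.

We start with two observations. First, let $\omega$ be a probability distribution on $V$.
\begin{quote}
($*$) If $\max\omega=o(1/m)$ and $\omega^{\mathsf T}A\omega\le0.97$, then at most $s_*$ vertices $u$ have $\omega(N(u))\ge0.99$.
\end{quote}
Otherwise let $\omega'$ be uniform on these vertices. Cauchy--Schwarz for the positive semidefinite form $A+\tau I$, applied to $\omega'$ and $\omega$, gives $0.99^2\le(1+\tau/s_*)(0.97+o(1))$. This is false.

Second, call a maximal clique \emph{large} if it has at least $0.9\lambda$ vertices. A vertex outside a maximal clique has at most $\mu$ neighbors in it. Two large cliques through one edge would have a union of size at most $\lambda+2$, and would therefore share more than $\mu$ vertices. So an edge lies in at most one large clique.

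Let $R=\lceil300\ln n\rceil$. Write $\Lambda(v,v')=N(v)\cap N(v')$, and let $e(S)$ count the ordered adjacent pairs in $S$. In each of two cases we define random sets $F_1\supseteq\dots\supseteq F_R$, all containing a random edge. We show that with probability $\gtrsim1$, some $F_i$ has size in the range stated in the lemma. By pigeonhole we can then fix $i$ and $s$ such that the event $\mathcal E=\{s/2<|F_i|\le s\}$ has probability $\gtrsim1$. The source is $F_i$ conditioned on $\mathcal E$. We only need to check its pair bounds. Summing them over the second vertex bounds single vertices, because $|F_i|-1\ge s/4$ on $\mathcal E$.

\medskip\noindent\textbf{Case A: at least half of the edges lie in no large clique.}
Draw a uniform ordered edge $(v,v')$, and then independent uniform pins $x_1,\dots,x_R\in\Lambda(v,v')$. Let $F_i=N(x_1)\cap\dots\cap N(x_i)$ and $F_0=V$. A given tuple $(x_1,\dots,x_i)$ has probability $e(F_i)/(nk\lambda^i)$. Conditioned on it, $(v,v')$ is a uniform edge of $F_i$.

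\emph{The sets become small.} Suppose $(v,v')$ lies in no large clique, and let $\omega$ be uniform on $\Lambda=\Lambda(v,v')$. If $\omega^{\mathsf T}A\omega>0.97$, then at least $0.9\lambda$ vertices of $\Lambda$ are each adjacent to at least two thirds of $\Lambda$. Any two of them have more than $\mu$ common neighbors, so together with $v,v'$ they extend to a large clique. This is a contradiction, so ($*$) applies. A vertex $u$ with $\omega(N(u))<0.99$ lies in $F_R$ with probability at most $n^{-3}$. Hence $|F_R|\le s_*$ with probability at least $1/2-o(1)$.

\emph{They do not shrink too fast.} Let $\Delta_i=e(F_i)/|F_i|$, so $\Delta_0=k$. Given the earlier pins, $x_{i+1}=x$ with probability $e(F_i\cap N(x))/(\lambda e(F_i))$. The conditional expectation of $1/\Delta_{i+1}$ is thus at most $k|F_i|/(\lambda e(F_i))=m/\Delta_i$.

For $i\ge L$, consider the number of ordered nonadjacent pairs in $F_i$, divided by $e(F_i)$. Its expectation is at most $n^2\mu^i/(nk\lambda^i)=1/(\rho\gamma^i)\le1$. By Markov's inequality, with probability $1-o(1)$,
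\[
\Delta_{i+1}\ge\frac{\Delta_i}{mR^2}\quad(0\le i<R),\qquad |F_i|-1\le(1+R^2)\Delta_i\quad(L\le i\le R).
\]
Take the first $i\ge L$ with $|F_i|\le s_*$. If $i=L$, then $|F_i|\ge\Delta_L\gtrsim k/m^L\approx h$. Otherwise $|F_i|\ge\Delta_i\gtrsim s_*/m$.

\emph{Pair bounds.} For $u\ne u'$,
\[
\Pr[u,u'\in F_i\text{ and }\mathcal E]\le\frac{s^2A^2(u,u')^i}{nk\lambda^i}.
\]
This is $s^2/(nk)$ for adjacent vertices. For nonadjacent ones it is at most $s^2/n^2$, since $\rho\gamma^i\ge1$.

\medskip\noindent\textbf{Case B: more than half of the edges lie in large cliques.}
We first show that $\lambda^2=O(n)$ (compare \cite{BW16}). Each vertex lies in at most $2m$ large cliques, and in at least $m/3$ on average. So there are $O(mn/\lambda)$ large cliques. Count the triples $(Z,u,x)$ in which $Z$ is large, $u\in Z$, and $x\ne u$ lies in another large clique through $u$. By convexity there are $\Omega(nm^2\lambda)$ triples. Each pair $(Z,x)$ occurs in at most $2m$ of them, since two large cliques share at most one vertex. Thus $nm^2\lambda=O(m^2n^2/\lambda)$, as claimed.

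Let $Z$ be a large clique of size $z$, and put $d(x)=|N(x)\cap Z|$ for $x\notin Z$. Every pair in $Z$ has exactly $J=\lambda-z+2$ common neighbors outside $Z$. Consequently
\begin{equation}\label{eq:design}
\sum_{x\in N(u)\setminus Z}(d(x)-1)=(z-1)J\qquad(u\in Z).
\end{equation}
Also $\sum_xd(x)=z(k-z+1)\ge zk/2$ and $\sum_xd(x)(d(x)-1)=z(z-1)J$. Since $z\rho=\Omega(\gamma s_*\rho)\to\infty$, convexity gives $J\ge k\rho/8=\Omega(\mu)$.

Draw $(v,v')$ uniformly among the ordered edges that lie in large cliques, and let $Z$ be its clique. Draw $x_1,\dots,x_R$ independently and uniformly from $Y=\Lambda(v,v')\setminus Z$. Let $F_i=Z\cap N(x_1)\cap\dots\cap N(x_i)$ and $F_0=Z$. These sets are described by tests. Indeed, an outside vertex is adjacent to at most half of $Z$, so $Z$ is the intersection of $O(\log n)$ sets $\{w\}\cup N(w)$ with $w\in Z$.

The number $J$ is the same for all pairs in $Z$. So, conditioned on $Z$ and the first $i$ pins, $(v,v')$ is a uniform pair of distinct vertices of $F_i$. Writing $f(x)=|F_i\cap N(x)|$, the next pin is a given $x\notin Z$ with probability
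\begin{equation}\label{eq:next}
\frac{f(x)(f(x)-1)}{J|F_i|(|F_i|-1)}.
\end{equation}

\emph{The sets become small.} Let $\omega$ be the average of the uniform distributions on $Z$ and $Y$. Then $\max\omega=O(1/\mu)=o(1/m)$ and $\omega^{\mathsf T}A\omega\le1/2+\mu/z$. By ($*$), at most $s_*$ vertices of $Z$ are adjacent to at least $0.99J$ vertices of $Y$. Hence $|F_R|\le s_*$ with probability $1-o(1)$.

\emph{They do not shrink too fast.} By \eqref{eq:next},
\[
\E\Bigl[\frac1{|F_1|-1}\Bigm|Z\Bigr]\le\frac k{(z-1)J}=O(m/s_*).
\]
If $\Pr[|F_1|\le s_*]\ge R^{-2}$, then by Markov's inequality $s_*/m\lesssim|F_1|\le s_*$ with probability at least $R^{-2}/2$, which suffices.

Otherwise, since each $d(x_i)$ is distributed as $|F_1|$, with probability $1-o(1)$ all pins have $d(x_i)>s_*$. By \eqref{eq:design}, each $u\in Z$ has at most $zJ/(s_*-1)$ neighbors $x\notin Z$ with $d(x)>s_*$. So, given any history with $|F_i|>s_*$, formula \eqref{eq:next} bounds the expectation of $\one[d(x_{i+1})>s_*]/(|F_{i+1}|-1)$ by
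\[
\frac z{(s_*-1)^2}=O(\lambda\rho^2\beta^{2/3})=O\Bigl(\frac{\lambda^2\beta^{2/3}}{\gamma n}\Bigr)=O(\beta^{2/3}/\gamma).
\]
Thus, with probability $1-o(1)$, the first $F_i$ of size at most $s_*$ has size $\gtrsim\gamma\beta^{-2/3}$.

\emph{Pair bounds.} Two distinct vertices of $F_i$ are adjacent and determine $Z$. Exactly $J^i$ pin tuples keep both of them. On $\mathcal E$, each such tuple occurs together with $Z$ with probability at most $2s^2/(nkJ^i)$. So $\Pr[u,u'\in F_i\text{ and }\mathcal E]\le2s^2/(nk)$.
\end{proof}

\subsection{Adjusting the density}

\begin{proof}[Proof of Proposition~\ref{prop:filter}]
Let $W$ be the common neighborhood of $L-1$ uniform pins. It is a $(\rho^{L-1},\gamma^{L-1})$-filter, and $k\rho^{L-1}=c$. Let $Q$ be a sufficiently large power of $\log n$, fixed in Case~1. Whenever we use Lemma~\ref{lem:chain}, we first sharpen the filters involved, and we take all $b_t$ equal to one number $b\le\polylog n$. The condition on $b_t\psi_t$ then holds because each $\psi_t$ below is $n^{-\Omega(1)}$.

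\medskip\noindent\textbf{Case 1: $c^2\max(1,\xi)<1/Q$.}
Here $c<Q^{-1/2}$ and $\xi<c^{-2}<\beta^{2/3}$, so $\rho\gamma^{L-1}=\xi/\gamma\le\beta^{-1/3}$. Thus $W$ is a $(c/\rho)$-source. Lemma~\ref{lem:level} gives a standard $\delta$-filter $\Phi$ with $1/m\lesssim\delta\le c$. If $\delta\le\beta^{-1/3}$, we are done.

Otherwise, build a chain whose first step uses copies of $\Phi\cap W$, with independent factors, and whose later steps use copies of $W$. Their slack $K$ does not depend on $Q$; take $b=\lceil K^{10}\rceil$. Then $\sigma_1\approx c\delta\le c^2$, and each later step multiplies $\sigma_t$ by $bc$. For large $Q$ this is at most $1/2$. Stop at the first $r$ with $\sigma_r\le1/\beta$. Throughout the chain,
\[
\beta^{-4/3}\lesssim\sigma_t\lesssim1/Q,\qquad
\alpha_t\lesssim\xi/\gamma\le\beta^{-1/3},\qquad
\gamma\alpha_t\sigma_t\lesssim\xi c^2<1/Q ,
\]
with hidden factors independent of $Q$. So \eqref{eq:chain} holds for large $Q$, and $\Theta_r$ is the required filter.

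\medskip\noindent\textbf{Case 2: $c^2\max(1,\xi)\ge1/Q$.}
Now $h\gtrsim1$. Let $F$ be the $s$-source of Lemma~\ref{lem:source}, so $s\gtrsim1$, and let $\Phi$ be the filter that Lemma~\ref{lem:level} derives from it. If $s\ge\gamma/\beta$, then $\Phi$ has the required density.

Otherwise $h\lesssim s<\gamma/\beta$. In that case $\Phi$ is a $(\delta,\Gamma')$-filter with $\delta\approx s\rho$ and $\Gamma'\approx\gamma/s$. If $c\ge1$, let $\Psi=W$. If $c<1$, let $\Psi$ be the intersection of $\Phi$ with $L-2$ independent sets $N(x)$. Then $\Psi$ is a $(\psi,\Gamma)$-filter with
\[
(k\psi,\ \gamma\rho\Gamma)\approx
\begin{cases}(c,\ \xi)&\text{if }c\ge1,\\ (cs,\ \xi/s)&\text{if }c<1.\end{cases}
\]
From $s\gtrsim c\max(1,\xi)$ and the hypothesis of this case, both alternatives satisfy
\begin{equation}\label{eq:boost}
1\lesssim k\psi\lesssim s,\qquad \gamma\rho\Gamma\lesssim s,\qquad k\psi\cdot\gamma\rho\Gamma\approx c\xi\lesssim s .
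\end{equation}

Build a chain whose first step uses copies of $F$ and whose later steps use copies of $\Psi$. Below, hidden factors do not depend on $b$. We have $\sigma_1\approx bs\rho$. For large $b$, each later step at least doubles $\sigma_t$. Stop at the first $r$ with $\sigma_r\ge1/(m\beta)$. Then $r\le\log n$, and
\[
bs\rho\lesssim\sigma_t\lesssim b/\beta^2\qquad(1\le t\le r).
\]
In particular $\rho/\sigma_t\lesssim1/b$. At the first step, $\alpha_1\le2\rho+2/b$ and $\gamma\sigma_1\lesssim b/\beta$. At later steps $m\sigma_{t-1}\le1$, so \eqref{eq:boost} gives
\[
\alpha_t\le\frac{4\rho\Gamma}{m\sigma_{t-1}}\lesssim\frac{\gamma\rho\Gamma}{bs}\lesssim\frac1b,\qquad
\gamma\alpha_t\sigma_t\le\frac{4b\,k\psi\,\gamma\rho\Gamma}m\lesssim\frac{bs}m\lesssim\frac b\beta .
\]
Thus \eqref{eq:chain} holds when $b$ is a sufficiently large power of $\log n$, and $\Theta_r$ is the required filter.
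\end{proof}

Each case applies Lemma~\ref{lem:level} only once. So all $N_*$ gates share their thresholds, and none lies below another, as the definition of a test requires.

\section{Strongly Regular Graph Isomorphism}

We now assemble the circuit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The circuit is a disjunction of three procedures. Each is run on $(G,H)$ and on the pair of complements, and none accepts a nonisomorphic pair. To show that isomorphic pairs are accepted, we may assume $k\le(n-1)/2$.

\emph{Tame graphs.} Guess a family of $\polylog n$ tests, its thresholds, and images of its pins in $H$. The thresholds arise from the grids of Section~\ref{sec:amplify}, so the whole guess has $\polylog n$ bits. Put $\ell=\sqrt{\ell_0\ell_1}$. For each test $\Phi$, use Lemma~\ref{lem:eval} to compute a set $S_\Phi$ in $G$ between $\Phi[\ell_1]$ and $\Phi[\ell]$, and a set $S'_\Phi$ in $H$ between $\Phi[\ell]$ and $\Phi[\ell_0]$. Define relations between the vertices of $G$ and $H$ by
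\begin{align*}
\mathcal R_0(y,y')&\iff\text{for every }\Phi,\ y\in S_\Phi\text{ implies }y'\in S'_\Phi,\\
\mathcal R_{i+1}(y,y')&\iff\mathcal R_i(y,y')\text{ and }\forall u\in N(y)\ \exists u'\in N(y')\ \mathcal R_i(u,u').
\end{align*}
Accept if $\mathcal R_2$ is an isomorphism.

Suppose $G$ is tame and $\pi\colon G\to H$ is an isomorphism. Guess the family of Theorem~\ref{thm:isolate} and the images of its pins under $\pi$. Then every $\mathcal R_i$ contains $\pi$, and $\mathcal R_0$ relates each $y\in V_0$ only to $\pi(y)$. Two distinct vertices of $H$ have at most $\nu$ common neighbors. So, by induction, $\mathcal R_i$ relates each $y\in V_i$ only to $\pi(y)$. Hence $\mathcal R_2=\pi$.

\emph{Block graphs with $\tau\ge3$.} If $G$ is not tame, then by Theorem~\ref{thm:class} it is the block graph of a design with block size $\tau$. Let each point lie in $r$ blocks. Since $\lambda\le r-2+(\tau-1)^2$ and $\lambda>100\tau\mu$, we have $r>99\tau^2$. For $\tau\ge3$ the design is therefore ample.

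Let two blocks meet in a point $p$, and let $\Lambda$ be their common neighborhood. A block of $\Lambda$ that contains $p$ has at least $r-3$ neighbors in $\Lambda$. Any other block of $\Lambda$ has at most $\tau+(\tau-1)^2\le\tau^2$. After guessing $\tau$, we can thus use Fact~\ref{fact:count} to compute the set of blocks through $p$. Represent each such set by the first edge that yields it. This recovers the design from the graph in $\qAC$, and every isomorphism of the graphs induces an isomorphism of the recovered designs. Run the circuits of Proposition~\ref{prop:ample}, and accept if one of them gives an isomorphism from $G$ to $H$.

\emph{Block graphs with $\tau=2$.} Accept if both graphs have no induced $K_{1,3}$ and have the same value $\mu\le4$. This is an $\ACz$ condition, and it holds for isomorphic triangular or square lattice graphs.

Conversely, suppose it holds. Each vertex has two nonadjacent neighbors, and each of its other neighbors is adjacent to one of these. So $k\le2\lambda+2$. For large $n$ this gives $\tau\le5$ and $\lambda>3\tau\mu$. Theorem~\ref{thm:class} and $\mu\le4$ then force $\tau=2$. So both graphs are determined by $n$ and $\mu$.
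\end{proof}

\subsection{Application to reductions}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Choose a prime $p'\ne p$. The function $\mathsf{Mod}_{p'}$ reduces to \GI{} in $\ACz$ \cite{Toran}. Given a reduction as in the statement, replace its oracle gates by our circuits. This computes $\mathsf{Mod}_{p'}$ with $\mathsf{Mod}_p$ gates in quasipolynomial size and depth $d=o(\log n/\log\log n)$. That contradicts the lower bound $2^{\Omega(n^{1/(2d)})}$ of Razborov and Smolensky \cite{Razborov,Smolensky}.

(b) Consider all ordered pairs of vertices taken within $G$ or within $H$. Each has a type (equal, adjacent, or nonadjacent) and a number of common neighbors. Sum the squared difference of these numbers over every two pairs of the same type. The result is an integer-valued polynomial $U(G,H)\ge0$ of constant degree in the input bits. It vanishes exactly when $G$ and $H$ are strongly regular with the same parameters.

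Let $C$ accept if $G$ or its complement is a disjoint union of cliques, or if the circuit of Theorem~\ref{thm:main} accepts. Imprimitive graphs are determined by their parameters. So $U+1-C$ equals $0$ on the language and is at least $1$ outside it.

We use two results from \cite{ABFR}. First, a $\qAC$ circuit on $N$ bits agrees with a real polynomial of degree $\polylog N$ outside any prescribed fraction $2^{-\polylog N}$ of its inputs. Second, a polynomial whose sign agrees with \Parity{} on $99\%$ of the inputs has degree $\Omega(\sqrt N)$.

A many-one reduction from \GI{} would give one from \Parity. Apply the first result to each output bit of that reduction, and to $C$ composed with it. Substituting into $U+1/2-C$ gives a polynomial of polylogarithmic degree whose sign determines \Parity{} on $99\%$ of the inputs. This contradicts the second result.

(c) Check $U=0$ directly and accept imprimitive graphs. Then run the procedures of Theorem~\ref{thm:main} with exact counts in place of approximate ones. Their guesses and witnesses have $\polylog n$ bits and are nested to constant depth. So they can be enumerated in polylogarithmic space.
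\end{proof}

\section{Conclusion}\label{sec:conclusion}

Isomorphism of strongly regular graphs is not \GI-complete under constant-depth reductions. Our circuits are much larger than the best known running times, and the first question is whether they need to be.

\begin{question}
Does isomorphism of primitive strongly regular graphs have constant-depth circuits of size $n^{O(\log n)}$?
\end{question}

For tame graphs we count approximately in one place, the thresholds of Lemma~\ref{lem:level}.

\begin{question}
Can the $N_*$ gates be removed from Theorem~\ref{thm:isolate}?
\end{question}

Finally, Lemma~\ref{lem:chain} uses little beyond bounds on the numbers of short walks, and such bounds are available in other regular structures.

\begin{question}
Is \GI{} $\ACz$-reducible to isomorphism of primitive distance-regular graphs, or of primitive coherent configurations?
\end{question}

\end{document}
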